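\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\ccc}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sst}{{\mathrm{ss}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Cubic orders over number fields]
{Cubic orders over number fields: the secondary term in degree four and the error term in large degree}
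\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count orders in cubic extensions of a number field $k$ of degree $n$ by the norm of the relative discriminant. For $n\le4$ we establish the secondary term of order $X^{5/6}$, with a sharp cutoff and a power saving. Taniguchi's theorem gives this for $n\le2$. For every $n\ge5$ we improve the error term of Landau's method, and for large $n$ the saving in the exponent rises from order $n^{-1}$ to order $n^{-2/3}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a number field of degree $n$, with $r_1$ real and $r_2$ complex places. Write $\co$ for its ring of integers, $\Delta_k$ for its absolute discriminant and $\zeta_k(s)$ for its zeta function, and set
\begin{align*}
\gA_k&=(\res_{s=1}\zeta_k(s))\frac{\zeta_k(2)}{2^{r_1+r_2+1}},\\
\gB_k&=(\res_{s=1}\zeta_k(s))\frac{3^{r_1+r_2/2}\zeta_k(1/3)}{5\cdot2^{r_1+r_2}\Delta_k^{1/2}}
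\left(\frac{\Gamma(1/3)^3}{2\pi}\right)^n.
\end{align*}
For $0\le i\le r_1$, let $N_i(X)$ count the isomorphism classes of $\co$-algebras $R$ with $N(\Delta_{R/\co})\le X$ which are orders in a cubic extension of $k$ having $r_1+2i$ real places. Taniguchi \cite[Theorem 7.20]{T1} proved that
\begin{equation}\label{eq:old}
\binom{r_1}{i}^{-1}N_i(X)=3^{-i-r_2}\gA_kX+3^{-i/2}\gB_kX^{5/6}+O\bigl(X^{1-\frac2{5n+1}+\eps}\bigr).
\end{equation}
The second term exceeds the error only when $n\le2$. Our first theorem establishes it over all cubic and all quartic base fields.

\begin{thm}[Theorem \ref{thm:main} (1)]\label{thm:A}
Suppose $n\le4$. For every $\eps>0$,
\[
\binom{r_1}{i}^{-1}N_i(X)=3^{-i-r_2}\gA_kX+3^{-i/2}\gB_kX^{5/6}+O\bigl(X^{\frac56-\frac1{14400}+\eps}\bigr).
\]
\end{thm}

The second theorem covers the remaining degrees.

\begin{thm}[Theorem \ref{thm:main} (2)]\label{thm:B}
Suppose $n\ge5$. Let $m$ be the least integer with $m\ge6$ and $m^3-m\ge n$, and put
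\[
\theta_n=\max\left\{\frac{12n+1}{4n(4n+3)},\ \frac1{4m(m+1)}\right\}.
\]
For every $\eps>0$,
\[
\binom{r_1}{i}^{-1}N_i(X)=3^{-i-r_2}\gA_kX+O(X^{1-\theta_n+\eps}).
\]
\end{thm}

Thus $\theta_n>3/(4n+3)$ for all $n\ge5$, and $\theta_n\sim\frac14n^{-2/3}$ as $n\to\infty$. Both theorems are unconditional, and the same error terms hold in each Steinitz class. One expects the two-term formula with a power saving over every number field. We do not prove that for $n\ge5$, where $\theta_n<1/6$.

\medskip
We next describe earlier work. Davenport and Heilbronn \cite{DH} found the density of discriminants of cubic fields. For cubic orders over $\Q$, Shintani \cite{Sh1,Sh2} obtained the secondary term from a pole of his zeta function. The secondary term for cubic fields over $\Q$ is due to Bhargava--Shankar--Tsimerman \cite{BST} and Taniguchi--Thorne \cite{TT}, and the error was reduced in \cite{BTT}. Datskovsky and Wright \cite{DW} developed the zeta function over a general $k$. Formula \eqref{eq:old} comes from this theory by Landau's method. The same method gives the exponent $1-2/(4n+1)$ if reducible algebras are included \cite[Theorem 7.8]{T1}, or are excluded by a local condition \cite{T2}. We know of no smaller exponent in the literature for $n\ge3$, and this one exceeds $5/6$. Hough and Lee \cite{HL} brought van der Corput's method to the subject, proving subconvexity for Shintani's zeta function over $\Q$.

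We use the zeta function only for a smoothed count. Bhargava's averaging method \cite{Bh} turns the remainder into a lattice point problem in dimension $4n$. For $n=4$ we difference twice and then apply Poisson summation. The margin is small, so the degenerate directions of the differenced phase have to be measured almost exactly. This is a problem about multilinear inequalities, of the kind studied by Rydin Myerson \cite{RM1,RM2} in the circle method. We solve it with multiplier ideals and a finite group of symmetries, a combination introduced by Nadel \cite{Na} for K\"ahler--Einstein metrics. For large $n$ we adapt Heath-Brown's derivative test \cite{HB}, using Wooley's mean value theorem over number fields \cite{Wo}.

\medskip
The paper is arranged as follows. Section \ref{sec:vol} contains the volume estimates. The exponential sums are treated by differencing in Section \ref{sec:diff} and by mean values in Section \ref{sec:vin}. The density theorems are deduced in Section \ref{sec:density}.

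\bigskip\noindent{\bf Notation.}
Let $V$ be the space of forms $x=x_0v_1^3+x_1v_1^2v_2+x_2v_1v_2^2+x_3v_2^3$. The group $G=\mathrm{GL}(2)$ acts by $(gx)(v)=(\det g)^{-1}x(vg)$. The discriminant
\[
P(x)=x_1^2x_2^2-4x_0x_2^3-4x_1^3x_3+18x_0x_1x_2x_3-27x_0^2x_3^2
\]
satisfies $P(gx)=(\det g)^2P(x)$, and $V^\sst=\{P\ne0\}$. A subscript $\infty$ denotes points over $k_\infty=k\otimes\R$. We write $|\cdot|_\infty$ for the absolute value of the norm on $k_\infty$, and $|\cdot|$ for Euclidean norms. Put
\[
d=4n=\dim V_\infty,\qquad \phi(x)=\log|P(x)|_\infty,\qquad e(y)=e^{2\pi iy}.
\]
Implied constants may depend on $k$ and $\eps$, and $\eps$ may change from line to line. Given a parameter $L\ge1$, a quantity is \emph{negligible} if it is $O_A(L^{-A})$ for all $A$. We write $Y\lesssim Z$ if $Y\ll L^\eps Z$ up to a negligible term.

\section{Volume estimates for the derivatives of the discriminant}\label{sec:vol}

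In this section we bound the volumes of the sets where certain multilinear forms attached to $\phi$ are small. We work over $\C$ first and return to real variables at the end.

\subsection{The derivatives}
Let $\ell,B,C,Q$ be the first four derivatives of $\phi$ at $x\in V_\infty^\sst$. We view them as symmetric multilinear forms on $E=V_\infty\otimes_\R\C=V_\C^n$, and put $E_0=\ker\ell$. Homogeneity gives
\begin{equation}\label{eq:euler}
\ell(x)=d,\qquad B(x,\cdot)=-\ell,\qquad C(x,\cdot,\cdot)=-2B.
\end{equation}
An element of $G_\C^n$ moves $x$ to the point whose $n$ components all equal $x^\circ=v_1^3+v_2^3$. This element can be kept in a compact set when $x$ is. So we compute at that point, where the four forms are direct sums of the derivatives of $\log P$ at $x^\circ$. We use the same letters for one summand.

For $h=av_1^3+3bv_1^2v_2+3cv_1v_2^2+a'v_2^3$, the ratio $P(x^\circ+h)/P(x^\circ)$ is
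\[
(1+a)^2(1+a')^2-6(1+a)(1+a')bc+4(1+a)c^3+4(1+a')b^3-3b^2c^2.
\]
The terms of degrees $1,2,3$ in half of its logarithm are
\begin{equation}\label{eq:taylor}
a+a',\quad -\tfrac12(a^2+a'^2)-3bc,\quad \tfrac13(a^3+a'^3)+3bc(a+a')+2(b^3+c^3).
\end{equation}
Hence $B$ is nondegenerate on $E$, and by \eqref{eq:euler} also on $E_0$.

Let $\iota$ interchange $v_1$ and $v_2$, and let $V^\pm\subset V_\C$ be its eigenspaces. It preserves $P$ and $x^\circ$. On $V^+$ the ratio above is $(1+p)^3(1+q)$, where $p=a-b$ and $q=a+3b$. So
\begin{equation}\label{eq:plus}
\ell,\,B,\,Q\ \text{ are proportional on $V^+$ to }\ 3p+q,\ \ 3p^2+q^2,\ \ 3p^4+q^4.
\end{equation}
On $V^-$ the ratio is $1+(6b^2-2a^2)+(a^4-6a^2b^2-8ab^3-3b^4)$. There $Q$ is proportional to $a^4-6a^2b^2+8ab^3+21b^4$, whose critical values for $b=1$ are $24$ and $-3$. Neither binary quartic has a multiple root, and therefore
\begin{equation}\label{eq:Qv}
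Q(v,v,v,\cdot)\ne0\qquad(0\ne v\in V^+\cup V^-).
\end{equation}

\subsection{A fixed point principle}

\begin{defn}
Let $f_1,\dots,f_r$ be holomorphic maps on a complex manifold, $f_j$ having $e_j$ components. This system is \emph{tame} at a point if $\prod_j|f_j|^{-2\lambda e_j}$ is integrable near that point for every $0<\lambda<1$.
\end{defn}

If a system on $\C^N$ is tame everywhere, then inside any fixed ball
\begin{equation}\label{eq:tamevol}
\vol\{|f_1|,\dots,|f_r|\le\eta\}\ll\eta^{2(e_1+\dots+e_r)-\eps}.
\end{equation}
We need two facts from Demailly--Koll\'ar \cite{DK}.
\begin{enumerate}[(a)]
\item A system is tame at a point if its restriction to a submanifold through the point is tame there \cite[Proposition 2.2]{DK}. In particular, a weighted homogeneous system with positive weights is tame everywhere if it is tame after some variables are set equal to zero.
\item Suppose that $f$ vanishes and is a submersion at a point. Suppose that the Taylor series of $g|_{f=0}$ there begins with a quadratic map which is tame at the origin. Then the system $f,g$ is tame at the point, and hence so is the single map $(f,g)$.
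\end{enumerate}
For (b), recall from \cite[Theorem 0.2]{DK} that if $|g_0|^{-2\lambda}$ is integrable near a point and $\lambda'<\lambda$, then $\int|g_1|^{-2\lambda'}$ over a fixed neighbourhood is bounded for all $g_1$ close to $g_0$. Apply this first to the dilates of $g|_{f=0}$, and then to the restrictions of $g$ to the nearby fibres of $f$.

\begin{lem}\label{lem:fixed}
Let $\C^\times$ act on $\C^N$ with weights $w_i\in\{1,2\}$, at least two of which are $1$. Let $f_j$ be a nonzero polynomial map with $e_j$ components, all of weighted degree $d_j$, and assume $\sum d_je_j=\sum w_i$. Let $\gamma$ be a linear automorphism of finite order which commutes with $\C^\times$ and preserves the span of the components of each $f_j$. If the system is tame at every $z\ne0$ with $\gamma z\in\C^\times\cdot z$, then it is tame everywhere.
\end{lem}

\begin{proof}
Fix $\lambda<1$, and let $Y$ be the weighted projective space. The pairwise products of the components of $f_j$ are sections of the line bundle $\co_Y(2d_j)$, and they generate an ideal sheaf $\aaa_j$. Let $Z\subset Y$ be the subscheme defined by the multiplier ideal $\mathcal J$ of $\prod\aaa_j^{\lambda e_j/2}$. Locally $Y$ is the quotient of a slice $\{z_i=1\}$ by a finite group acting freely in codimension one. By \cite[Proposition 5.20]{KM}, the support of $Z$ is therefore the image of the set of $z\ne0$ near which $\prod|f_j|^{-2\lambda e_j}$ is not integrable.

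The class $-K_Y-\lambda\sum d_je_j\co_Y(1)=(1-\lambda)\sum w_i\,\co_Y(1)$ is ample. So Nadel's vanishing theorem \cite[Section 9.4]{La} gives $H^q(Y,\mathcal J)=0$ for $q>0$. The same vanishing holds for $\co_Y$. If $Z$ were nonempty, we would get $H^0(Z,\co_Z)=\C$ and $H^q(Z,\co_Z)=0$ for $q>0$. The alternating sum of the traces of $\gamma$ on these groups would be $1$. But for an automorphism of finite order of a projective scheme, this sum is zero when there is no fixed point \cite{BFQ}, and by hypothesis $\gamma$ has none on $Z$. Hence $Z$ is empty. Integrability at the origin follows from homogeneity by summing over dyadic shells.
\end{proof}

\subsection{Three tame systems}

\begin{prop}\label{prop:tame}
The following are tame everywhere.
\begin{enumerate}[{\rm (1)}]
\item The single map on $E_0^2\times\C^2$ whose $d$ components are
\[
\bigl(C(h_1,h_2,\cdot)+m_1B(h_1,\cdot)+m_2B(h_2,\cdot)\bigr)\big|_{E_0},\qquad B(h_1,h_2).
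\]
\item The map $Q(h_1,h_2,h_3,\cdot)$ on $E^3$, with $d$ components.
\item For $n=4$, the system on $E_0^3\times\C^3$ of the two maps
\[
f=\Bigl(Q(h_1,h_2,h_3,\cdot)+\sum_{i=1}^3m_iB(h_i,\cdot)\Bigr)\Big|_{E_0},\qquad g=\bigl(B(h_i,h_j)\bigr)_{i<j},
\]
with $15$ and $3$ components.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There are $d$ quadrics in $2d$ variables. Let $\gamma$ interchange the indices. A zero fixed by $\gamma$ up to scaling has $(h_1,m_1)=\pm(h_2,m_2)=(h,m)$, with $B(h,h)=0$ and $C(h,h,\cdot)+2mB(h,\cdot)=\nu\ell$ for some $\nu$. Evaluation at $x$ gives $\nu=0$, by \eqref{eq:euler}. In each of the $n$ factors, with $s=a+a'$, formula \eqref{eq:taylor} now gives
\[
a^2+3bc=ma,\quad a'^2+3bc=ma',\quad 2b^2=(m-s)c,\quad 2c^2=(m-s)b.
\]
If $s\ne m$, then $a=a'=s/2$ and $bc\in\{0,(m-s)^2/4\}$, whence $s\in\{0,\frac12m,\frac32m,2m\}$. So $s$ is always a nonnegative multiple of $m$. As $\ell(h)=0$, we have $s=0$ in every factor, and the equations force $h=0$. Thus $m\ne0$.

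At such a point the first $d-1$ components form a submersion. On their zero set, $B(h_1,h_2)$ begins with $\mp B(h_1,h_1)$. This restricts to $z_1z_2$ on a hyperbolic plane, so it is tame by (a). Now apply (b) and Lemma \ref{lem:fixed}.

(2) The map is a direct sum, so it suffices to take $n=1$. Let $\gamma$ be the cyclic permutation of the indices composed with $\iota$. At a point fixed up to scaling, the $h_i$ are nonzero multiples of one vector of $V^+\cup V^-$. By \eqref{eq:Qv} the map does not vanish there, and Lemma \ref{lem:fixed} applies.

(3) The automorphism $\gamma_0(y_1,y_2,y_3,y_4)=(y_2,y_3,y_4,\iota y_1)$ of $E=V_\C^4$ has order $8$ and preserves $\ell,B,Q$. We claim that no eigenvector $h\in E_0$ of $\gamma_0$ satisfies
\begin{equation}\label{eq:claim}
Q(h,h,h,\cdot)+3mB(h,\cdot)=\nu\ell,\qquad mB(h,h)=0
\end{equation}
for any $m,\nu\in\C$. Write $h=(v,\zeta v,\zeta^2v,\zeta^3v)$, with $\zeta^8=1$ and $\iota v=\zeta^4v$. The first equation reads
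\[
\zeta^{3j}Q(v,v,v,\cdot)+3m\zeta^jB(v,\cdot)=\nu\ell\qquad(0\le j\le3).
\]
If $\zeta^2\ne1$, then $\zeta^3,\zeta,1$ are distinct. Vandermonde's determinant gives $Q(v,v,v,\cdot)=0$, contrary to \eqref{eq:Qv}. If $\zeta^2=1$, then $v\in V^+$, and evaluating \eqref{eq:claim} at $h$ gives $Q(v,v,v,v)=0$. By \eqref{eq:plus}, $B(v,v)$ and $\ell(v)$ are then nonzero. Hence $m=0$ and $\zeta=-1$. The equations for $j=0,1$ contradict \eqref{eq:Qv} again, which proves the claim.

Let $\gamma$ permute the indices $1,2,3$ cyclically and apply $\gamma_0$ to each $h_i$. Both operations are powers of $\gamma$, since their orders are coprime. The claim with $m=0$ and Lemma \ref{lem:fixed} show that $Q(h_1,h_2,h_3,\cdot)|_{E_0}$ is tame on $E_0^3$. Give the $m_i$ weight $2$. By (a), the map $f$ alone is tame everywhere.

We now apply Lemma \ref{lem:fixed} to $f,g$. The degree condition is $3\cdot15+2\cdot3=45+6$. There are two kinds of points fixed up to scaling.

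At the first kind, $h_i=s^ih$ and $m_i=s^{2i}m$, where $s^3=1$ and $h$ is an eigenvector of $\gamma_0$. By the claim, $f$ and $g$ do not both vanish. Since $f$ is tame and $g$ is a submersion there, the system is tame.

At the second kind, all $h_i$ vanish and all $m_i$ are nonzero. Here $f$ is a submersion. On $f=0$ we have $h_3=-(m_1h_1+m_2h_2)/m_3$ to first order. Up to an invertible linear change, $g$ then begins with $B(h_1,h_1),B(h_2,h_2),B(h_1,h_2)$. Take three orthogonal hyperbolic pairs $b_i,b_i'$ in $E_0$, and restrict to
\[
h_1=z_1b_1+z_2b_1'+z_5b_3,\qquad h_2=z_3b_2+z_4b_2'+z_6b_3'.
\]
We get $(2z_1z_2,2z_3z_4,z_5z_6)$, which is tame. So (a) and (b) complete the proof.
\end{proof}

\subsection{Real volumes and change of scale}
For a polynomial map $p$ on $\C^s$ put
\[
v(p,\eta)=\vol\{\zeta\in\C^s:\ |\zeta|\le K,\ |p(\zeta)|\le\eta\}^{1/2}.
\]
Here $K$ is a large constant, which may be enlarged from one inequality to the next. In the next two lemmas $p$ has bounded degree and bounded coefficients, $0<\eta<1$, and $A>0$ is arbitrary.

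\begin{lem}\label{lem:real}
For $p$ on $\C^r\times\C^s$ we have
\[
\int_{a\in\R^r,\ |a|\ll1}v(p(a,\cdot),\eta)\,da\ll\eta^{-\eps}v(p,K\eta)+\eta^A.
\]
When $s=0$, the left side is the real volume of $\{|p|\le\eta\}$.
\end{lem}

\begin{proof}
The bounded set $\{|p|\le\eta\}\subset\R^r\times\C^s$ is semialgebraic of bounded complexity. We use the cellular Yomdin--Gromov lemma \cite{BN}. For any $M$, it covers this set, apart from a null set, by $O_M(1)$ charts. Each chart maps a unit cube in $\R^r\times\R^{2s}$ into the set, has bounded $C^M$ norm, and has the form $(f_1(y),f_2(y,y'))$.

Cut the cubes into cubes of side $\eta^\eps$, and rescale these to unit size. If $M$ is large, each new chart is approximated in $C^1$, to any prescribed power of $\eta$, by a Taylor polynomial $\tilde f$ of the same form and of bounded degree. Let $J_1$ and $J_2$ be the suprema of $|\det\partial_y\tilde f_1|$ and $|\det\partial_{y'}\tilde f_2|$ on the cube. The square root is subadditive, so this chart contributes at most $J_1J_2^{1/2}+O(\eta^{A+1})$ to the integral.

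Now let $y$ range over the complex unit polydisc, keeping $y'$ real. Norms on polynomials of bounded degree are equivalent. Hence $\tilde f\ll1$ and $p\circ\tilde f\ll\eta$ on the larger domain. The extended map into $\C^{r+s}$ has real Jacobian $|\det\partial_y\tilde f_1|^2|\det\partial_{y'}\tilde f_2|$. Its integral is $\gg J_1^2J_2$, because the norm of a product of polynomials of bounded degree is comparable to the product of their norms. By B\'ezout's theorem a point has $O(1)$ nondegenerate preimages. Thus $J_1^2J_2\ll v(p,K\eta)^2$, and we sum over the charts.
\end{proof}

\begin{lem}\label{lem:convex}
Suppose that the variables have positive integral weights for which each component of $p$ is weighted homogeneous. Then for $0\le r\le1$,
\[
v(p,\eta^{1+r})\ll v(p,\eta^{1-\eps})^{1+r}+\eta^A.
\]
\end{lem}

\begin{proof}
The function $|e^sp(\zeta)|^2$ is plurisubharmonic in $(s,\zeta)$. Let $\mathcal K_s$ be the Bergman kernel of the ball $|\zeta|<K$ with the weight $\exp(-|e^sp|^2)$. Berndtsson's theorem \cite[Theorem 1.1]{Be} says that $\log\mathcal K_s(\zeta,\zeta)$ is plurisubharmonic. The ball and the weight are invariant under the weighted circle action. So constants are orthogonal to the functions vanishing at $0$, and
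\[
\Phi(s):=\log\mathcal K_s(0,0)=-\log\int_{|\zeta|<K}\exp(-|e^sp(\zeta)|^2)\,d\zeta.
\]
This depends only on $\Re s$, so it is convex on $\R$. As $\Phi(0)=O(1)$, we have $\Phi((1+r)s)\ge(1+r)\Phi(s)-O(1)$. Take $e^{-s}=\eta$ and use
\[
v(p,\eta)^2\ll e^{-\Phi(s)}\ll v(p,\eta^{1-\eps})^2+\eta^{2A},
\]
the lower bound being applied with $\eta^{1+r}$ in place of $\eta$.
\end{proof}

\section{Exponential sums by differencing}\label{sec:diff}

Let $L\ge1$, $\Lambda=L^{-1}V_\co$ and $x_*\in V_\infty$. In this section and the next we estimate
\[
\Sigma=L^{-d}\sum_{x\in x_*+\Lambda}\int_\R A(x,t)\,e\bigl(Tt(\phi(x)-c)\bigr)\,dt,\qquad T=L^\tau.
\]
Here $c$ is bounded. The function $A$ is supported in a fixed compact subset of $V_\infty^\sst\times\R^\times$, and each of its derivatives is bounded. All estimates are uniform in $x_*$, $c$ and $A$. We write $\phi$ for $\phi-c$.

\begin{prop}\label{prop:diff}
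Put
\[
\tau_n=\min\Bigl\{\frac94,\frac{d+7}8\Bigr\}\ \ (n\le3),\qquad \tau_4=\frac{267}{100},\qquad \tau_n=3-\frac8{d+3}\ \ (n\ge5).
\]
Then $\Sigma\lesssim L^{-\tau_n}$ for $1/2\le\tau\le\tau_n$.
\end{prop}

Small values of $\tau$ need no differencing.

\begin{lem}\label{lem:landau}
For $1/2\le\tau\le7/4$ we have $\Sigma\ll L^{-(d+7)/8}$.
\end{lem}

\begin{proof}
Apply Poisson summation in $x$. Since $\ell\ne0$, only frequencies of size $\asymp T$ contribute more than a negligible amount, and there are $O((T/L)^d)$ of them. The Hessian of $t\phi(x)$ in $(x,t)$ is nondegenerate, because $B$ is nondegenerate on $E_0$. By stationary phase each frequency contributes $O(T^{-(d+1)/2})$. So $\Sigma\ll T^{(d-1)/2}L^{-d}$.
\end{proof}

\subsection{Two differencing steps}
Write $\tau=3-\alpha-\beta$ with $0<\alpha\le3/4$ and $0<\beta\le1/2$. Put
\begin{gather*}
H=L^\alpha,\qquad \rho_1=H/L,\qquad F=T\rho_1=L^{2-\beta},\qquad \rho=F^{-1/3},\\
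\sigma=(\rho L)^{-1}=L^{-(1+\beta)/3},\qquad \delta=\rho/\sigma=L^{-(1-2\beta)/3},\qquad \kappa=\sigma/\delta=L^{-\beta}.
\end{gather*}
Then $\sigma\le\delta\le1$ and $\sigma^2\delta=L^{-1}$.

For bounded $h\in H^{-1}V_\co$ and $z=(x,t,\mu)\in V_\infty^\sst\times\R^2$, let
\[
g_1(x)=\frac{\phi(x+\rho_1h)-\phi(x)}{\rho_1},\qquad g_2(x)=\phi(x+\rho_1h),\qquad \psi(z)=tg_1+\mu g_2,
\]
and $g=(g_1,g_2)$. Throughout, $z$ stays in a fixed compact set on which $|t|\asymp1$.

\begin{defn}
For $u,\xi\in\R^{d+2}$ and $\nu\in\{0\}\times\R^2\subset\R^{d+2}$, let
\[
p_z(u,\xi,\nu)=\bigl(g'u,\ g'\xi,\ \psi'''(u,\xi,\cdot)+\psi''\nu\bigr),
\]
with all derivatives taken at $z$. Let $D_1(\eta)$ and $D_2(\eta)$ be the real volumes of $\{u:|\psi''u|\le\eta\}$ and $\{|p_z|\le\eta\}$ inside large fixed balls. They are functions of $z$ and $h$. For $h\ne0$ put
\[
\cZ_h(\eta)=\{z:\ |g_1|\ll\eta|h|,\ |g_2|\ll\eta\},
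\]
where the constants may be enlarged as we proceed. Finally put
\[
\E[f]=H^{-d}\sigma^{-2}\sum_{0<|h|\ll1}\int_{\cZ_h(\sigma)}f(z,h)\,dz.
\]
\end{defn}

If $s_i$ are the singular values of $\psi''$, then $D_1(\eta)\asymp\prod\min(1,\eta/s_i)$. All $s_i$ are bounded. Two of them are $\gg1$, because $|g_2'|\gg1$ and $\partial_\mu^2\psi=0$. Hence
\begin{equation}\label{eq:D1}
D_1(\eta)\ll\eta^2,\qquad D_1(\eta^2)\ll D_1(\eta)^2.
\end{equation}

\begin{lem}\label{lem:AAB}
We have
\[
|\Sigma|^2\lesssim HL^{-2}\Bigl(H^{-d}+\E\bigl[D_1(\kappa)^{1/2}D_2(\delta L^\eps)^{1/2}\bigr]\Bigr).
\]
\end{lem}

\begin{proof}
On $\Gamma=\Lambda\times\R^m$ and its translates we use Lebesgue measure in $\R^m$, and give each lattice point mass $L^{-d}$. Suppose that $S$ is the integral of $Ae(F\psi)$ over such a translate, where $\psi(x,\lambda)=\lambda\cdot g(x)$. Fix a smooth bump function $\omega$ of integral $1$ on $\R^{d+m}$. For a scale $\rho$, put
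\[
W(z)=\rho^{-d-m}\int\omega\Bigl(\frac{y-z}\rho\Bigr)A(y)e(F\psi(y))\,dy,
\]
with $y$ running over the translate. Then $S=\int_{\R^{d+m}}W(z)\,dz$. Integrate first over the $\lambda$-coordinates of $z$, and then by parts in those of $y$. This shows that, with negligible error, we may restrict the $x$-coordinate of $z$ to the $O(\rho)$-neighbourhood of $\{|g|\le L^\eps/F\}$. We use this observation twice.

\emph{Step 1.} Apply it to $\Sigma$, with $m=1$, the phase $Tt\phi$ and the scale $\rho_1$. The neighbourhood has volume $O(\rho_1)$, so $|\Sigma|^2\lesssim\rho_1\int|W|^2$. Expand the square, and write the difference of the two variables as $\rho_1(h,\mu)$. We obtain
\begin{equation}\label{eq:first}
|\Sigma|^2\lesssim\rho_1H^{-d}\sum_{|h|\ll1}|\Sigma_h|,\qquad
\Sigma_h=L^{-d}\sum_x\iint A_h\,e(F\psi)\,dt\,d\mu,
\end{equation}
where $A_h(x,t,\mu)$ has bounded support and bounded derivatives. For $h=0$ the $\mu$-integral restricts $x$ to $|\phi(x)|\le1/L$. Hence $\Sigma_0\ll L^{-1}$.

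\emph{Step 2.} Let $h\ne0$ and $h^*=h/|h|$. We have $g_1/|h|=\ell(h^*)+O(\rho_1)$, also after differentiation. The gradients of $\ell(h^*)$ and $\phi$ are $B(h^*,\cdot)$ and $-B(x,\cdot)$. They are dependent only if $h^*$ is parallel to $x$, and then $|\ell(h^*)|\gg1$. So $(g_1/|h|,g_2)$ is uniformly a submersion near its zeros. Consequently, for $\eta\le\eta'\le1$,
\begin{equation}\label{eq:tube}
\cZ_h(\eta)\text{ has relative volume }O((\eta/\eta')^2)\text{ in every ball of radius }\eta'.
\end{equation}
Apply the observation to $\Sigma_h$, with $m=2$ and the scale $\rho$. Since $|h|\gg1/H$ and $F\rho\ge L\ge HL^{1/4}$, we may restrict $z$ to $\cZ_h(\rho)$.

Expand $|W(z)|^2$, with the variables $z+\rho(u+u')$ and $z+\rho u'$. Here $u\in\rho^{-1}\Gamma=\sigma V_\co\times\R^2$, where lattice points now have mass $\sigma^d$. As $F\rho^3=1$, the phase is $\rho^{-1}\psi''(z)(u,u')$, plus a term independent of $u'$, plus a function with bounded derivatives. Let $\mathcal M=\delta V_\co^*\times\{0\}$, where $V_\co^*$ is the dual lattice. Poisson summation in $u'$ gives
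\begin{equation}\label{eq:W}
|W(z)|^2\lesssim\operatorname{meas}\{u\in\rho^{-1}\Gamma:\ |u|\ll1,\ \psi''(z)u\in\mathcal M+O(\rho L^\eps)\}.
\end{equation}

\emph{Step 3.} Fix $z_0$ and put $z=z_0+\sigma\xi$. We claim that
\begin{equation}\label{eq:local}
\int_{|\xi|\le1,\ z\in\cZ_h(\rho)}|W(z)|^2\,d\xi\lesssim D_1(\kappa)D_2(\delta L^\eps),
\end{equation}
with the right side evaluated at $z_0$. In \eqref{eq:W} we may replace $u$ by $u+\sigma\nu$ and average over $\nu\in\{0\}\times\R^2$ with $|\nu|\le1$. Since $\sigma^2\le\rho$, Taylor expansion at $z_0$ gives
\begin{align*}
\psi''(z)(u+\sigma\nu)&=\psi''u+\sigma\bigl(\psi'''(u,\xi,\cdot)+\psi''\nu\bigr)+O(\rho),\\
g(z)&=g(z_0)+\sigma g'\xi+O(\rho).
\end{align*}
So a vector $u$ contributes only if
\begin{equation}\label{eq:u}
\psi''u\in\mathcal M+O(\sigma L^\eps).
\end{equation}
For such $u$, only $O(L^\eps)$ points of $\mathcal M$ occur. Once this point is chosen, the linear functions $g'\xi$ and $\psi'''(u,\xi,\cdot)+\psi''\nu$ of $(\xi,\nu)$ are prescribed up to $O(\delta L^\eps)$. Let $\mathcal V(u)$ be the volume of the set of bounded $(\xi,\nu)$ where both functions are $O(\delta L^\eps)$. Taking differences of solutions shows that $u$ contributes $\lesssim\mathcal V(u)$.

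Cover the range of $u$ by balls of radius $\delta$. On each ball $\mathcal V(u)$ varies by a bounded factor, and only $O(L^\eps)$ points of $\mathcal M$ occur in \eqref{eq:u}. Condition \eqref{eq:u} is stable under moving $u$ by $O(\sigma)$, so its discrete measure is bounded by a volume. Taking differences again, it holds on a proportion $\lesssim D_1(\sigma/\delta)$ of the ball. Moreover the last two components of $\psi''u$ are $g'u$, so a ball contributes only if $g'u\ll\delta L^\eps$ on it. The integral of $\mathcal V(u)$ over those balls is $\ll D_2(\delta L^\eps)$. This proves \eqref{eq:local}.

By \eqref{eq:tube}, the domain in \eqref{eq:local} has volume $O(\delta^2)$. It is empty unless $z_0\in\cZ_h(\sigma)$. Cauchy's inequality therefore gives
\[
|\Sigma_h|\lesssim\delta\int_{\cZ_h(\sigma)}D_1(\kappa)^{1/2}D_2(\delta L^\eps)^{1/2}\,dz_0.
\]
Insert this in \eqref{eq:first} and use $\sigma^2\delta=L^{-1}$.
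\end{proof}

\subsection{The averages}

\begin{lem}\label{lem:avg}
Suppose $\max(\sigma,H^{-1},\rho_1)\le\eta\le L^{-\eps}$. Then
\[
\E[D_1(\eta)]\lesssim\eta^{d+2},\qquad \E[v(p_z,\eta)]\lesssim\eta^{d-1}.
\]
If $n=4$, then $\E[v(p_z,\eta)]\lesssim\eta^{21}$.
\end{lem}

\begin{proof}
At the cost of multiplying $\eta$ by a constant, we may move $(z,h)$ by $O(\eta)$, and we may replace $\psi$ by $t\ell(h)+\mu\phi$. By \eqref{eq:tube} we may thus replace $\sigma^{-2}\int_{\cZ_h(\sigma)}$ by $\eta^{-2}$ times the integral over $|\phi|,|\ell(h)|\ll\eta$. We may also replace $H^{-d}\sum_h$ by an integral. The set $|\phi(x)|\ll\eta$ has volume $O(\eta)$. So for both of our functions $f$,
\[
\E[f]\ll\eta^{-1}\sup_{x,t}\iint_{|\ell(h)|\ll\eta}f\,dh\,d\mu.
\]
By Lemma \ref{lem:real} this is $\lesssim\eta^{-1}\sup\mathcal W^{1/2}$. Here $\mathcal W$ is the volume of the set where $\ell(h)$ and the map defining $f$ are $O(\eta)$, and all variables except $x,t$ are complex and bounded. Rescaling the scalar variables, we may take $t=1$.

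Write $u=(h_2,t_2,\mu_2)$, $\xi=(h_3,t_3,\mu_3)$ and $\nu=(0,t_4,\mu_4)$. The components of $\psi''u$ are
\[
C(h,h_2,\cdot)+t_2B(h,\cdot)+\mu B(h_2,\cdot)+\mu_2\ell,\qquad B(h,h_2),\qquad\ell(h_2).
\]
Each of $\ell(h)$, $\ell(h_2)$ and $\mu_2$ is confined to a disc of radius $O(\eta)$; for $\mu_2$, evaluate the first expression at $x$. After projecting $h,h_2$ to $E_0$, what remains is the map of Proposition \ref{prop:tame} (1). By \eqref{eq:tamevol}, $\mathcal W^{1/2}\lesssim\eta^{3+d}$.

The components of $p_z$ include $\ell(h_2)$, $\ell(h_3)$, $B(h,h_2)$, $B(h,h_3)$, $B(h_2,h_3)$ and
\begin{multline*}
Q(h,h_2,h_3,\cdot)+\mu C(h_2,h_3,\cdot)+t_2C(h,h_3,\cdot)+t_3C(h,h_2,\cdot)\\
+t_4B(h,\cdot)+\mu_3B(h_2,\cdot)+\mu_2B(h_3,\cdot)+\mu_4\ell.
\end{multline*}
Give weight $1$ to the vectors and to $\mu,t_2,t_3$, weight $2$ to $t_4,\mu_3,\mu_2$, and weight $3$ to $\mu_4$. The displayed map is tame by (a) and Proposition \ref{prop:tame} (2). Hence $\mathcal W^{1/2}\lesssim\eta^d$.

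For $n=4$, first eliminate $\ell(h),\ell(h_2),\ell(h_3),\mu_4$ as above. On $\mu=t_2=t_3=0$, the remaining system is that of Proposition \ref{prop:tame} (3). So it is tame by (a), and $\mathcal W^{1/2}\lesssim\eta^{4+18}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:diff}}
Note that $\tau_n\le(d+7)/8$ for all $n$. So Lemma \ref{lem:landau} settles $\tau\le7/4$. Let $\mathcal E$ be the average in Lemma \ref{lem:AAB}.

Suppose $7/4\le\tau\le9/4$. Take $\beta=1/2$, so that $1/4\le\alpha\le3/4$. By \eqref{eq:D1} and Lemma \ref{lem:avg}, $\mathcal E\ll\E[D_1(L^{-1/4})]\lesssim L^{-(d+2)/4}$. Hence $|\Sigma|^2\lesssim L^{-(d+7)/4}$. This completes the proof for $n\le3$, and we may assume $\tau\ge9/4$.

In the remaining cases we shall have $\beta\le\alpha\le3/8$. Put $\eta=\max(\delta,H^{-1})$. Then Lemma \ref{lem:avg} applies at the scales $\kappa$ and $\eta L^\eps$.

Let $n\ge5$, and take $\alpha=\beta=(3-\tau)/2\ge4/(d+3)$. By Lemma \ref{lem:real}, $D_2(\delta L^\eps)\lesssim v(p_z,\eta L^\eps)$. Cauchy's inequality gives $\mathcal E\lesssim\kappa^{(d+2)/2}\eta^{(d-1)/2}$. Thus $|\Sigma|^2\lesssim L^{-b}$ with
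\[
b=2+\min\Bigl\{(d-1)\alpha,\ \frac{d\alpha}2+\frac{d-1}2\min\Bigl(\alpha,\frac{1-2\alpha}3\Bigr)\Bigr\}.
\]
This increases with $\alpha$. At $\alpha=4/(d+3)\le1/5$ it equals $2+(d-1)\alpha=2\tau_n$.

Finally let $n=4$. Take $\alpha=\max\{7/30,(3-\tau)/2\}$, and define $r\ge0$ by $\delta=\eta^{1+r}$. If $\alpha>7/30$, then $\beta=\alpha$ and $r=0$. Otherwise $\beta\ge29/300$ and $r\le16/105$. Lemmas \ref{lem:real} and \ref{lem:convex}, with weight $2$ on $\nu$, give
\[
D_2(\delta L^\eps)\lesssim v(p_z,\eta L^\eps)^{1+r}.
\]
By \eqref{eq:D1}, H\"older's inequality and Lemma \ref{lem:avg},
\[
\mathcal E\lesssim\kappa^r\,\E[D_1(\kappa)]^{(1-r)/2}\,\E[v(p_z,\eta L^\eps)]^{(1+r)/2}\lesssim\kappa^{9-8r}\delta^{21/2}.
\]
Thus $|\Sigma|^2\lesssim L^{-b}$ with
\[
b=\min\Bigl\{2+15\alpha,\ \frac{11}2-\alpha+(2-8r)\beta\Bigr\}.
\]
The first entry is at least $11/2$, and so is the second if $\alpha>7/30$. If $\alpha=7/30$, the second is at least
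\[
\frac{11}2-\frac7{30}+\frac{82}{105}\cdot\frac{29}{300}=5.342\ldots>2\tau_4.
\]
The proposition follows.\qed

\section{Exponential sums in large degree}\label{sec:vin}

Here we sum over the coefficient $x_3$ alone, following the plan of \cite{HB}. We use the following theorem of Wooley \cite[Section 15]{Wo}. If $2s=q(q+1)$, then the system
\[
h_1^i+\dots+h_s^i=h_{s+1}^i+\dots+h_{2s}^i\qquad(1\le i\le q)
\]
has $O(H^{ns+\eps})$ solutions in elements of $\co$ with $|h_l|\le H$.

\begin{lem}\label{lem:count}
Let $z\in\C^n$, $y_*\in k_\infty$ and $Y>0$. For $y\in k_\infty$ let $y_1,\dots,y_n$ be its images in $\C$. The number of bounded $y\in y_*+L^{-1}\co$ with $\prod_l\min(1,|y_l-z_l|)\le Y$ is $\lesssim1+YL^n$.
\end{lem}

\begin{proof}
Sort the points by the dyadic sizes $b_l$ of $\max\{L^{-n},\min(1,|y_l-z_l|)\}$. There are $O(L^\eps)$ classes, and $\prod b_l\ll Y+L^{-n}$ in each. A nonzero element of $\co$ has norm at least $1$, so a class contains $O(1+L^n\prod b_l)$ points.
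\end{proof}

\begin{prop}\label{prop:vin}
Let $m\ge6$ be an integer and $3/2\le\tau\le m-1$. Then $\Sigma\lesssim L^{-n/(m(m+1))}$.
\end{prop}

\begin{proof}
Fix $t,x_0,x_1,x_2$, and regard $P$, $\phi$ and $A$ as functions of $y=x_3$. Put
\[
j=\lceil\tau\rceil,\quad q=\max(6,j+1)\le m,\quad 2s=q(q+1),\quad H=L^{1-\tau/(q+1)}.
\]
Checking $j=2,3,4,5$ and $j\ge6$ in turn gives
\begin{equation}\label{eq:spacing}
L^jT^{-1}H^{-j}=L^{-\tau(1-j/(q+1))}\le L^{-15/14}.
\end{equation}

Let $R_i=\partial_y^i\log P$. Work for the moment at one embedding, near the support of $A$. If $R$ is a nonzero polynomial of bounded degree divided by a bounded power of $P$, then the formula for $R'/R$ shows that
\begin{equation}\label{eq:zeros}
\min\bigl(1,\operatorname{dist}(y,\text{zeros of }R)\bigr)\ll|R(y)/R'(y)|.
\end{equation}
Write $P(y+h)=P(y)(1+\xi_1h)(1+\xi_2h)$. Then $R_i=\pm(i-1)!(\xi_1^i+\xi_2^i)$. The $\xi$'s are not both zero, since $P$ is constant in $x_3$ only when $x_0=x_1=0$, and then $P=0$. It follows that $R_{j+1}$ and $R_{j+2}$ have no common zero. By compactness, $|R_{j+1}|+|R_{j+2}|\gg1$. With \eqref{eq:zeros} this gives
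\[
|R_{j+1}(y)|\gg\min\bigl(1,\operatorname{dist}(y,\text{zeros of }R_{j+1})\bigr).
\]
Call $y$ \emph{good} if $|R_{j+1}(y)|_\infty\ge L^{-n/14}$. By Lemma \ref{lem:count}, all but $O(L^{n-n/14+\eps})$ of our points are good.

The sum over $y$ equals $\sum_yU(y)$, where $U(y)$ is the mean of $A(y+h/L)e(Tt\phi(y+h/L))$ over $h\in\co$ with $|h|\le H$. For $b\in k_\infty^q$, let $S(b)$ be the mean of $e(\tr\sum_ib_ih^i)$ over the same $h$. This is a function on $(k_\infty/\mathfrak d^{-1})^q$, where $\mathfrak d$ is the different. By Wooley's theorem, $\int|S|^{2s}\lesssim H^{-ns}$.

Put $a_i(y)=TtL^{-i}R_i(y)/i!$, and let $\mathcal B(y)$ be the box $|b_i-a_i(y)|\le H^{-i}$ $(1\le i\le q)$. Its volume is $\asymp H^{-ns}$. We have $T(H/L)^{q+1}=1$. So for $b\in\mathcal B(y)$, the summand of $U(y)$ is that of $S(b)$ times a function of $h/H$ with bounded derivatives. Fourier inversion and H\"older's inequality give
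\[
|U(y)|^{2s}\ll\int_{k_\infty}|S(b_1+\xi/H,b_2,\dots,b_q)|^{2s}\frac{d\xi}{(1+|\xi|)^{n+1}}.
\]
Average over $\mathcal B(y)$ and sum over good $y$. We get $\sum|U(y)|^{2s}\lesssim M$, where $M$ is the largest number of their boxes covering one point of the torus.

Since $a_j(y)\ll1$, such a point confines $R_j(y)$ to $O(1)$ balls. By \eqref{eq:spacing} these have radius $O(L^{-15/14})$. Apply \eqref{eq:zeros} at each embedding to $R_j$ minus the centre of a ball. For good $y$ we find
\[
\prod_l\min(1,|y_l-z_l|)\ll L^{-15n/14}L^{n/14}=L^{-n}
\]
for one of $O(1)$ points $z$. So $M\lesssim1$ by Lemma \ref{lem:count}. H\"older's inequality now gives $\sum_y|U(y)|\lesssim L^{n-n/(2s)}+L^{n-n/14}$, which is enough.
\end{proof}

\section{Density theorems}\label{sec:density}

From now on $\phi$ again denotes $\log|P|_\infty$. Put $\theta=\frac16+\frac1{4800}=\tau_4/16$ if $n\le4$, and $\theta=\theta_n$ if $n\ge5$. Lemma \ref{lem:landau} and Propositions \ref{prop:diff} and \ref{prop:vin} show that in every case
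\begin{equation}\label{eq:all}
\Sigma\lesssim L^{-d\theta}\qquad(L^{1/2}\le T\le L^{d\theta}).
\end{equation}
For the second entry in the definition of $\theta_n$, note that $m^3-m\ge n$ means $n/(m(m+1))\le m-1$.

\subsection{Lattice points}

\begin{prop}\label{prop:lattice}
Let $w\ge0$ have bounded derivatives and support in a fixed compact subset of $V^\sst_\infty$. Uniformly in $x_*$ and in bounded $c$,
\[
\sum_{x\in x_*+\Lambda,\ \phi(x)\le c}w(x)=\frac1{\operatorname{covol}\Lambda}\int_{\phi\le c}w\,dx+O(L^{d(1-\theta)+\eps}).
\]
\end{prop}

\begin{proof}
Let $K\ge0$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $[-\frac12,\frac12]$. Put $T_1=L^{d\theta}$ and $f(y)=\int_{T_1y}^\infty K$. Up to negligible errors, $1_{y\le0}$ lies between the functions $f(y\pm L^\eps/T_1)$. Replacing it by either one changes the integral by $O(L^\eps/T_1)$.

Split the Fourier transform of $f$ by a smooth dyadic partition of unity. The part with frequencies $O(L^{1/2})$ has $i$-th derivative $O(L^{i/2})$. For this part the sum and the normalized integral differ negligibly, by Poisson summation. There are $O(\log L)$ other parts. Each has the form $\int a(t)e(Tty)\,dt$ with $L^{1/2}\le T\le T_1$, where $a$ lies in a bounded subset of $C_c^\infty(\R^\times)$. Their integrals are negligible, and \eqref{eq:all} bounds their sums.
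\end{proof}

\subsection{Reducible algebras}
Fix a fractional ideal $\aaa$ and an orbit $V_j$ of $G_\infty$ in $V^\sst_\infty$. The orbit corresponds to a separable cubic $k_\infty$-algebra. We consider the cubic $\co$-algebras $R$ of Steinitz class $\aaa$ for which $R\otimes_\co k_\infty$ is this algebra. Give $R$ the weight $1/\#\aut(R)$. Among those with $N(\Delta_{R/\co})\le X$, let $I(X)$ be the total weight of the orders in fields, and $I'(X)$ that of the others. We use the following known facts.

\begin{enumerate}[(i)]
\item These algebras correspond to the orbits on $V_\aaa\cap V_j$ of $G_\aaa\cong\aut(\co\oplus\aaa)$, where $V_\aaa=\aaa\oplus\co\oplus\aaa^{-1}\oplus\aaa^{-2}$. Automorphism groups correspond to stabilizers, orders in fields correspond to irreducible forms, and $N(\Delta_{R/\co})=N(\aaa)^2|P(x)|_\infty$. See \cite[Proposition 3.6, Lemma 3.8]{T1}.
\item Let $Z(s)=\sum_R(\#\aut R)^{-1}N(\Delta_{R/\co})^{-s}$. Then $(s-1)(s-\frac56)Z(s)$ is entire of finite order. There is a functional equation with gamma factor $(\Gamma(s)^2\Gamma(s-\frac16)\Gamma(s+\frac16))^n$, which gives $Z(-\eps+it)\ll(1+|t|)^{2n+4n\eps}$. If $V_j$ is totally real at exactly $i$ real places, the residues at $5/6$ add up over the ideal classes to $\frac56\,3^{-i/2}\gB_k$. See \cite{DW} and \cite[Theorem 7.6]{T1}.
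\item The orders of $k^3$ and of cyclic cubic extensions with $N(\Delta_{R/\co})\le X$ number $O(X^{1/2+\eps})$. Indeed their Dirichlet series, given in the proof of \cite[Theorem 7.20]{T1}, converge for $\Re s>1/2$.
\end{enumerate}

\begin{prop}\label{prop:red}
If $n\le4$, then $I'(X)=c'X+O(X^{3/4+\eps})$ for a constant $c'$.
\end{prop}

\begin{proof}
By (iii) we may ignore the orders of $k^3$. The others are described by \cite[Proposition 3.12]{T1}. They correspond, with stabilizers, to orbits of irreducible quadratic forms
\[
(y_1,y_2,y_3)\in\ccc\oplus\aaa^{-1}\ccc^{-1}\oplus\aaa^{-2}\ccc^{-3},
\]
where $\ccc$ runs over the ideal classes. The group acts by $y\mapsto ty(v_1+uv_2,pv_2)$, with $t,p\in\co^\times$ and $u\in\aaa^{-1}\ccc^{-2}$. The discriminant has norm $N(\aaa)^2|y_1^2D|_\infty$, where $D=y_2^2-4y_1y_3$. The orbit $V_j$ prescribes the signs of $D$.

The weighted count is therefore half the number of the following triples: $y_1$ modulo units, $y_2$ modulo $2y_1\aaa^{-1}\ccc^{-2}$, and $D\in y_2^2+4y_1\aaa^{-2}\ccc^{-3}$ in a fixed fundamental cone for $(\co^\times)^2$. Put $Y=|y_1|_\infty$. The number of classes $y_2$ is a constant times $Y$.

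Suppose $Y\le X^{1/4}$. Ideals scaled to covolume $1$ form a relatively compact set of lattices, and the cone can be taken with Lipschitz boundary. So for each $y_2$ the number of $D$ is $cX/Y^3+O((X/Y^3)^{3/4})$, with $c$ independent of $y_1,y_2$. Here we used $1-1/n\le3/4$. Of these $D$, only $O(X^{1/2}/Y)$ are squares. Summing over $y_2$ and $y_1$ gives a constant times $X$, with error $O(X^{3/4})$.

Suppose $Y>X^{1/4}$. For given $D$ there are $O(X^\eps N(\mathfrak b))$ classes $y_2$, where $\mathfrak b^2$ is the largest square dividing $D\aaa^2\ccc^2$. The sum over $D$ is $O(X^{1+\eps}/Y^2)$, and the sum over $y_1$ is $O(X^{3/4+\eps})$.
\end{proof}

\subsection{Irreducible algebras}
Put $L=(X/N(\aaa)^2)^{1/d}$ and $G^1=\{g\in G_\infty:|\det g|_\infty=1\}$. Choose a smooth $w\ge0$ on $V_j$, homogeneous of degree $0$ and supported on the cone over a compact set, with $\int_{G^1}w(gx)\,dg=1$. For a function $f$ on $\R$, let $I_f$ be the weighted sum of $f(\log(N(\Delta_{R/\co})/X))$ over our orders in fields. By (i) and unfolding,
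\begin{equation}\label{eq:unfold}
I_f=\int_{G^1/G_\aaa}\ \sum_{x\in V_\aaa\text{ irreducible}}w(gx)f(\phi(gx/L))\,dg.
\end{equation}

Reduction theory \cite{Bo} gives a fundamental domain which is a disjoint union of sets
\[
\cF_{u,\gamma}\subset\Omega\,a_u\gamma,\qquad a_u=\operatorname{diag}(u,u^{-1}),\qquad \vol\cF_{u,\gamma}\ll u^{-2n}.
\]
Here $u=1,2,4,\dots$, the element $\gamma$ runs over a finite subset of $G_k$, and $\Omega\subset G_\infty$ is compact. Fix an integer $q\ge1$ with $qV_\co\subset\gamma V_\aaa\subset q^{-1}V_\co$ for all $\gamma$. If $f$ is supported in $[-1,1]$ and $x$ contributes at $g\in\cF_{u,\gamma}$, then $y=\gamma x$ satisfies
\begin{equation}\label{eq:box}
|y_l|\ll Lu^{2l-3}\qquad(0\le l\le3).
\end{equation}
An irreducible form has $y_0\ne0$. So only $u\ll L^{1/3}$ contribute.

\begin{lem}\label{lem:body}
Let $f$ be an average of functions $1_{y\le0}-1_{y\le c}$ with $|c|\le1$, and let $1\le U\ll L^{1/3}$. The part of \eqref{eq:unfold} with $u\le U$ is
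\[
\bigl(c_0+O(U^{-2n})\bigr)X\int f(y)e^y\,dy+O\Bigl(X^{1-\theta+\eps}\bigl(1+U^{2n(6\theta-1)}\bigr)+X^{3/4+\eps}U^n\Bigr),
\]
where $c_0$ is independent of $f$, $U$ and $X$.
\end{lem}

\begin{proof}
We first add the reducible forms. Those in \eqref{eq:box} with $y_0y_3=0$ number $O(X^{3/4}u^{3n})$. Any other has a root $z\in k^\times$ of $y(z,1)$. Then $qy_0z$ and $qy_3/z$ are integers of $k$ of size $X^{O(1)}$, with product $q^2y_0y_3$. So $y_0$ and $y_3$ leave $O(X^\eps)$ choices of $z$. Since $y_0,y_1,y_3,z$ determine $y_2$, there are $O(X^{3/4+\eps})$ such forms. After integration, adding the reducible forms costs $O(X^{3/4+\eps}U^n)$.

Let $g=\omega a_u\gamma$ with $\omega\in\Omega$, and put $L'=L/(qu^3)\gg1$. The lattice $L^{-1}a_u\gamma V_\aaa$ is a union of $O(u^{12n})$ cosets of $L'^{-1}V_\co$. Also $\phi\circ\omega-\phi$ is a bounded constant. Apply Proposition \ref{prop:lattice} to each coset, with $L'$ in place of $L$, and with the weight $w\circ\omega$ cut off smoothly in the radial direction. The main terms add up to a constant times $X\int f(y)e^y\,dy$. This constant is independent of $g$, because $G^1$ preserves volume. After integration over $\cF_{u,\gamma}$ the error is
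\[
\ll u^{10n}(X/u^{12n})^{1-\theta}X^\eps=X^{1-\theta+\eps}u^{2n(6\theta-1)}.
\]
Summing over $u$ and $\gamma$ proves the lemma.
\end{proof}

\begin{thm}\label{thm:main}
There is a constant $c_1$, depending on $k$, $\aaa$ and $V_j$, such that the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $n\le4$, then with $c_2=\frac65\res_{s=5/6}Z(s)$,
\[
I(X)=c_1X+c_2X^{5/6}+O\bigl(X^{\frac56-\frac1{14400}+\eps}\bigr).
\]
The same formula holds for $I(X)+I'(X)$, with $c_1+c'$ in place of $c_1$.
\item If $n\ge5$, then $I(X)=c_1X+O(X^{1-\theta_n+\eps})$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Take $f=1_{(-1,0]}$ in Lemma \ref{lem:body}, and take $U\asymp L^{1/3}$ so large that no $u>U$ contributes. Since $\theta<1/6$ and $U^{2n}\asymp X^{1/6}$,
\[
I(X)-I(X/e)=c_0(1-e^{-1})X+O(X^{1-\theta+\eps}).
\]
Summing over $X,X/e,X/e^2,\dots$ gives (2).

For (1), choose a smooth probability density $K$ supported in $|y|\le1/L$, with $K^{(l)}\ll L^{l+1}$ and $\int K(y)e^y\,dy=1$. Put $\tilde K(s)=\int K(y)e^{sy}\,dy$. In vertical strips, $\tilde K(s)\ll_A(1+|s|/L)^{-A}$. By Mellin inversion,
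\[
\int(I+I')(Xe^y)K(y)\,dy=\frac1{2\pi i}\int_{(2)}Z(s)\tilde K(s)X^s\,\frac{ds}s.
\]
Move the line to $\Re s=-\eps$. By (ii), the new integral and the pole at $0$ give $O(L^{2n+\eps})=O(X^{1/2+\eps})$. Also $\tilde K(5/6)=1+O(1/L)$ and $L\gg X^{1/16}$. Subtracting Proposition \ref{prop:red}, we obtain
\begin{equation}\label{eq:smooth}
\int I(Xe^y)K(y)\,dy=c_1X+c_2X^{5/6}+O(X^{37/48}),
\end{equation}
where $c_1=\res_{s=1}Z(s)-c'$.

The difference between $I(X)$ and the left side of \eqref{eq:smooth} is $I_f$, where
\[
f(y)=\int(1_{y\le0}-1_{y\le c})K(c)\,dc.
\]
This function is supported in $|y|\le1/L$, and $\int f(y)e^y\,dy=0$. Take $U=L^{2/9}$, so that $U^{2n}\asymp X^{1/9}$. By Lemma \ref{lem:body}, the part of $I_f$ with $u\le U$ is
\[
\ll X^{8/9-\theta/3+\eps}+X^{29/36+\eps}\ll X^{\frac56-\frac1{14400}+\eps}.
\]

It remains to treat $U<u\ll L^{1/3}$. Write $P_l=\partial P/\partial x_l$. Then $P_2$ and $P_3$ have no common zero on $V^\sst$. Indeed,
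\[
x_1P_1+2x_2P_2+3x_3P_3=6P,\qquad 3x_0P_1+2x_1P_2+x_2P_3=0.
\]
So $P_2=P_3=0$ would give $x_1P_1\ne0$ and $x_0=0$, whence $P_3=-4x_1^3\ne0$.

Fix $y_0,y_1$ in \eqref{eq:box}, which can be done in $O((L^2u^{-4})^n)$ ways. The last two coordinates of $a_uy/L$ are then confined to the $O(1/L)$-neighbourhood of a bounded smooth hypersurface. They run over a lattice of covolume $\asymp(L^2u^4)^{-n}$ with a fundamental cell of diameter $O(1/L)$. Hence $O(X/L)$ forms contribute for each $g$. This part of $I_f$ is therefore
\[
\ll XL^{-1}U^{-2n}\ll X^{8/9-1/16}=X^{5/6-1/144}.
\]
Together with \eqref{eq:smooth} and Proposition \ref{prop:red}, this proves (1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
An order in a noncyclic cubic extension has weight $1$. So by (iii), removing the weights changes $I(X)$ by $O(X^{1/2+\eps})$. Sum Theorem \ref{thm:main} over the ideal classes, and over the $\binom{r_1}i$ orbits $V_j$ which are totally real at exactly $i$ real places. The coefficient of $X$ is identified by \eqref{eq:old}, and that of $X^{5/6}$ by (ii).
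\end{proof}

\end{document}
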